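\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\bfzeta}{\boldsymbol\zeta}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Howe duality by a sum of squares]
{Howe Duality and Character Formula\\
for the General Linear Superalgebra\\ by a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

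\begin{abstract}
Cheng, Lam and Zhang decomposed the tensor powers of the Fock space
of $gl_{m+p|n+q}$ into irreducible modules, and found the highest
weight vectors and the characters of the summands. We give a short
proof of these results for all values of the parameters. One
sum-of-squares identity and one induction on a Young diagram
determine all joint highest weight vectors. Neither invariant theory
nor any previously known duality is used.

\vspace{.3cm}
\noindent{\bf Key words:} Howe duality, Lie superalgebra, Fock
space, unitarizable module, hook Schur function.

\vspace{.3cm}
\noindent{\bf Mathematics Subject Classifications (2020)}: 17B10,
05E05.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be the $d$-th tensor power of the Fock space of $m+p$
bosons and $n+q$ fermions. It carries commuting actions of $gl_d$
and of the Lie superalgebra $gl_{m+p|n+q}$. Cheng, Lam and Zhang
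\cite[Theorem 3.3]{CLZ} showed that $\cF$ is multiplicity free, with
one irreducible summand for each non-increasing sequence of $d$
integers $\la$ such that $\la_{m+1}\le n$ and $\la_{d-p}\ge -q$, and
they wrote down its highest weight vector. From this they obtained a
formula for the characters of the $gl_{m+p|n+q}$-modules that occur
\cite[Theorem 5.3]{CLZ}. The case $n=q=0$ of the decomposition is
due to Kashiwara and Vergne \cite{KV}. Later applications include
Kostant homology formulas \cite{CKW} and the classification of
unitary modules \cite{GPRZ}.

The proof in \cite{CLZ} starts from two substantial results. One is
Howe's duality theorem \cite{H1}, which rests on the first
fundamental theorem of invariant theory and the double commutant
theorem. The other is the $(gl_d,gl_{m|n})$-duality \cite{CW1,S},
together with the highest weight vectors of Cheng and Wang
\cite{CW1}. The highest weight vectors of $\cF$ are then verified by
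computation, and the remaining $\la$ are excluded by an embedding
into a Fock space of larger rank. It is noted in \cite{CLZ} that the
Littlewood--Richardson rule can replace the last step.

The proof given here uses none of these ingredients. On a $gl_d$
highest weight vector, the squared norms of the images under the
second order raising operators add up to a second sum of squares
(Lemma \ref{squares}). For a joint highest weight vector every term
must vanish, and this separates the variables of $\C^d$ from those
of its dual. The same identity, with a fermionic creation operator
in place of an annihilation operator, removes a column from a Young
diagram. Taking a leading coefficient removes a row. Thus there is
at most one joint highest weight vector for each $\la$, up to a
scalar, and the conditions on $\la$ say that these removals use up
the diagram. Irreducibility follows from unitarity, and the explicit
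vectors are recognized by their weights. The decomposition (Theorem
\ref{duality}) requires only the highest weight theory and complete
reducibility of finite dimensional $gl_d$-modules. The character
formula (Theorem \ref{character}) requires in addition the classical
Cauchy identities.

Several ideas are taken from earlier work. Decomposing a Fock space
by listing its joint highest weight vectors is a standard plan
\cite{KV,H2,RRC}; it is carried out for affine algebras in
\cite{HHLQ}, with the finite dimensional dualities as input. Our
removal of a row is an infinitesimal form of the classical Gauss
elimination argument, for which see \cite{H2} and, in the super
case, \cite{BCWW}. The identity in Lemma \ref{squares} comes from
the rearrangement that relates the Casimir operators of a dual pair,
and the use of positivity of such operators goes back to Kostant
\cite{Ko} and Parthasarathy \cite{P}. The description of highest
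weights by rows and columns is known \cite[Section 2.4]{CW2}. The
determinants below are those of \cite{CW1,CLZ}, and the passage from
the decomposition to the characters is that of \cite{CL,CLZ}. The
contribution of this paper is the twofold use of Lemma
\ref{squares}, which we have not found in the literature, and the
resulting proof.

The paper is arranged as follows. Section \ref{tensorial} proves the
identity and applies it to tensorial representations. Section
\ref{fock} decomposes $\cF$, and Section \ref{characters} computes
the characters.

\section{Highest weight vectors in tensorial representations}
\label{tensorial}

\subsection{Preliminaries}
The ground field is $\C$. A \emph{generalized partition} of length
$d$ is a sequence of integers $\la_1\ge\cdots\ge\la_d$. We put
$\la^*=(-\la_d,\dots,-\la_1)$ and write $V^\la_d$ for the
irreducible $gl_d$-module of highest weight $\la$. A
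\emph{partition} $\mu$ has non-negative entries. It is extended by
zeros when necessary and identified with its Young diagram, and
$\mu'$ is its transpose. We set $\langle r\rangle=\max(r,0)$.

A polynomial superalgebra in finitely many even and odd variables
has a positive definite Hermitian form $(\cdot|\cdot)$ in which the
ordered monomials are orthogonal, the squared norm of a monomial
being the product of the factorials of its exponents. The adjoint of
multiplication by a variable is the left derivative with respect to
that variable. We call operators of these two kinds
\emph{oscillators}. Adjoints satisfy
$(XY)^\dagger=Y^\dagger X^\dagger$, with no sign.

\subsection{A sum of squares}

\begin{lem}\label{squares}
Let $\alpha^i_s$ and $\beta^i_t$, where $1\le i\le d$, be two finite
families of oscillators. Assume that their parities do not depend on
$i$, and that no variable is used by both families. Put
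\[
X_{ij}=\sum_s(\alpha^i_s)^\dagger\alpha^j_s,\qquad
Y_{ij}=\sum_t(\beta^i_t)^\dagger\beta^j_t .
\]
Suppose that a polynomial $v$ satisfies
\[
\sum_i\alpha^i_s\beta^i_t\,v=0\quad\text{for all }s,t,\qquad
X_{ij}v=Y_{ji}v\quad\text{for all }i<j .
\]
Then $\alpha^i_s\beta^i_t\,v=0$ for all $i,s,t$, and
$X_{ij}v=Y_{ji}v=0$ for all $i<j$.
\end{lem}

\begin{proof}
The operator $(\alpha^i_s)^\dagger\alpha^j_s$ is even, so it
commutes with the second family and its adjoints. Hence
\[
\sum_{s,t}\Big\|\sum_i\alpha^i_s\beta^i_t\,v\Big\|^2
=\sum_{i,j}\sum_{s,t}
\big(\alpha^i_s\beta^i_t\,v\,\big|\,\alpha^j_s\beta^j_t\,v\big)
=\sum_{i,j}(v\,|\,Y_{ij}X_{ij}v).
\]
For $i<j$ the $(i,j)$ term equals
$(Y_{ji}v\,|\,X_{ij}v)=\|X_{ij}v\|^2$, and the $(j,i)$ term is its
complex conjugate. Therefore
\[
0=\sum_{s,t}\Big\|\sum_i\alpha^i_s\beta^i_t\,v\Big\|^2
=\sum_{i,s,t}\|\alpha^i_s\beta^i_t\,v\|^2
+2\sum_{i<j}\|X_{ij}v\|^2 ,
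\]
and every term on the right vanishes.
\end{proof}

\subsection{Removal of rows and columns}
Let $u_1,\dots,u_N$ be \emph{letters}, each even or odd, in any
order. Let $\C[\bu]$ be the polynomial superalgebra in the variables
$u^i_a$, $1\le i\le d$, where $u_a^i$ has the parity of $u_a$. We
call $i$ the \emph{colour} of $u^i_a$. Put
\[
P_{ij}=\sum_a u^i_a\frac{\pa}{\pa u^j_a},\qquad
R_{ab}=\sum_i u^i_a\frac{\pa}{\pa u^i_b}.
\]
For a partition $\mu$ of length $d$, let $H_\mu(\bu)$ be the space
of polynomials that are homogeneous of degree $\mu_i$ in colour $i$
for every $i$, and are killed by all $P_{ij}$ with $i<j$ and all
$R_{ab}$ with $a<b$.

To \emph{strip} $\mu$, take the letters $u_1,\dots,u_N$ in turn. An
even letter removes the top row of what remains of the diagram, and
an odd letter removes its leftmost column. Let $k_a\ge0$ be the
number of boxes removed by $u_a$.

\begin{prop}\label{strip}
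We have $\dim H_\mu(\bu)\le1$. If $H_\mu(\bu)\ne0$, then stripping
removes every box of $\mu$, and the elements of $H_\mu(\bu)$ are
homogeneous of degree $k_a$ in the letter $u_a$ for every $a$.
\end{prop}

\begin{proof}
We use induction on $N$, allowing $d=0$. If $N=0$ or $d=0$, then
$\C[\bu]=\C$ and the statement is clear. Otherwise let $\bar\mu$ be
the diagram left after the first step. Form $\bar\bu$ by discarding
the letter $u_1$ and, if $u_1$ is even, also the colour $1$. Write
$\bar P_{ij}$, $\bar R_{ab}$ for the operators of $\bar\bu$. We
shall find a monomial $f$ of degree $k_1$ in the letter $u_1$ such
that taking the coefficient of $f$ defines an injection
\[
H_\mu(\bu)\longrightarrow H_{\bar\mu}(\bar\bu),\qquad
v\longmapsto\bar v .
\]
This suffices. Indeed, by induction $H_\mu(\bu)$ is then zero or a
line, and in the latter case stripping removes all of $\bar\mu$. The
operators $P_{ij}$ and $R_{ab}$ are homogeneous for the grading by
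letters, so this line is homogeneous, and its degrees are those of
$f\bar v$.

\emph{Suppose that $u_1$ is even.} Put $z=u^1_1$, and write a
non-zero $v\in H_\mu(\bu)$ as $z^k\bar v$ plus terms of lower degree
in $z$, where $\bar v\neq0$ is free of $z$. For $j,b>1$ we have
\[
P_{1j}=z\frac{\pa}{\pa u^j_1}+\cdots,\qquad
R_{1b}=z\frac{\pa}{\pa u^1_b}+\cdots,
\]
where the omitted terms involve neither $z$ nor $\pa/\pa z$. The
coefficients of $z^{k+1}$ in $P_{1j}v=0$ and $R_{1b}v=0$ show that
$\bar v$ is free of all $u^j_1$ and $u^1_b$. Thus
$\bar v\in\C[\bar\bu]$, and $k=\mu_1$ by the degree in colour $1$.
The operators $P_{ij}$ and $R_{ab}$ with $1<i<j$ and $1<a<b$ involve
neither $z$ nor $\pa/\pa z$, so they kill $\bar v$. On
$\C[\bar\bu]$ they act as $\bar P_{ij}$ and $\bar R_{ab}$. Hence
$\bar v\in H_{\bar\mu}(\bar\bu)$, and we take $f=z^{\mu_1}$.

\emph{Suppose that $u_1$ is odd.} Put $\theta^i=u^i_1$. In Lemma
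\ref{squares} take $\alpha^i_s=\pa/\pa u^i_s$ for $s>1$, and let the
second family consist of the multiplication operators
$\beta^i=\theta^i$. Then $\sum_i\alpha^i_s\beta^i=\pm R_{1s}$, and
for $i<j$
\[
X_{ij}-Y_{ji}=\bar P_{ij}-\frac{\pa}{\pa\theta^j}\,\theta^i
=\bar P_{ij}+\theta^i\frac{\pa}{\pa\theta^j}=P_{ij}.
\]
So the lemma applies to every $v\in H_\mu(\bu)$. It gives
\[
\theta^i\frac{\pa v}{\pa u^i_s}=0\quad(1\le i\le d,\ s>1),\qquad
\bar P_{ij}v=0\quad(i<j).
\]
The first equations say that a monomial of $v$ without $\theta^i$
has no variable of colour $i$ at all. Thus each monomial of $v$
contains $\theta^i$ exactly when $\mu_i>0$. So $v=f\bar v$ with
$f=\theta^1\cdots\theta^{\mu'_1}$ and $\bar v\in\C[\bar\bu]$. The
operators $\bar P_{ij}$ and $\bar R_{ab}=R_{ab}$, for $i<j$ and
$1<a<b$, kill $v$ and commute with $f$ up to sign. Hence
$\bar v\in H_{\bar\mu}(\bar\bu)$.
\end{proof}

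\section{The $(gl_d,gl_{m+p|n+q})$-duality on the Fock space}
\label{fock}

\subsection{The action of $gl_d\times gl_{m+p|n+q}$}
Fix $d\ge1$ and $m,n,p,q\ge0$. The Fock space $\cF$ is the
polynomial superalgebra on the even letters $x_1,\dots,x_m$,
$y_1,\dots,y_p$ and the odd letters $\eta_1,\dots,\eta_n$,
$\zeta_1,\dots,\zeta_q$, each in $d$ colours. Define $\psi^i_A$ and
$\chi^i_A$, for $1\le A\le p+q+m+n$, by the following table. Its
four blocks have sizes $p,q,m,n$, and $k$ increases within each
block.
\[
\begin{array}{c|cccc}
\psi^i_A&\pa/\pa y^i_k&\pa/\pa\zeta^i_k&x^i_k&\eta^i_k\\[3pt]
\chi^i_A&-y^i_k&\zeta^i_k&\pa/\pa x^i_k&\pa/\pa\eta^i_k
\end{array}
\]
The $\psi$'s supercommute, the $\chi$'s supercommute, and
$[\chi^i_A,\psi^j_B]=\delta_{ij}\delta_{AB}$. Therefore
\[
e_{ij}=\sum_A\psi^i_A\chi^j_A+(p-q)\delta_{ij},\qquad
E^A_B=\sum_i\psi^i_A\chi^i_B
\]
are the matrix units of commuting actions of $gl_d$ and of
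$\fg=gl_{m+p|n+q}$. These are the actions of \cite{CLZ}. Highest
weights refer to the Borel subalgebras spanned by the $e_{ij}$ with
$i\le j$ and by the $E^A_B$ with $A\le B$. A weight of $\fg$ is
written as the list of eigenvalues of the $E^A_A$, and
$W^\La_{m+p|n+q}$ is the irreducible $\fg$-module of highest weight
$\La$. We do not distinguish a module from its parity shift.

Rename the letters as follows:
\begin{align*}
(u_1,\dots,u_{m+n})&=(x_1,\dots,x_m,\eta_1,\dots,\eta_n),\\
(w_1,\dots,w_{q+p})&=(\zeta_q,\dots,\zeta_1,y_p,\dots,y_1).
\end{align*}
Then $e_{ij}=P_{ij}-Q_{ji}$, where $P_{ij}$ is as before and
$Q_{ij}=\sum_b w^i_b\,\pa/\pa w^j_b$. Up to sign, the $E^A_B$ with
$A<B$ are the operators
\begin{equation}\label{raising}
\sum_i u^i_a\frac{\pa}{\pa u^i_{a'}}\ \ (a<a'),\qquad
\sum_i w^i_b\frac{\pa}{\pa w^i_{b'}}\ \ (b<b'),\qquad
\sum_i\frac{\pa}{\pa u^i_a}\frac{\pa}{\pa w^i_b}.
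\end{equation}
In the four blocks, the $E^A_A$ act on a monomial by
\begin{equation}\label{cartan}
-d-\deg_{y_k},\qquad d-\deg_{\zeta_k},\qquad
\deg_{x_k},\qquad\deg_{\eta_k}.
\end{equation}
So the $\fg$-weight spaces of $\cF$ are its homogeneous components
for the grading by letters. They are finite dimensional and mutually
orthogonal. Each is a $gl_d$-module on which the $e_{ii}$ are
diagonalizable with integer eigenvalues. Consequently
\begin{equation}\label{isotypic}
\cF\cong\bigoplus_\la V^\la_d\otimes M_\la
\end{equation}
as a $gl_d\times\fg$-module. Here $\la$ runs over the generalized
partitions of length $d$, and $M_\la\subset\cF$ is the $\fg$-module
of vectors of $gl_d$-weight $\la$ killed by all $e_{ij}$ with $i<j$.
Let $S_\la\subset M_\la$ be the subspace killed by the operators
\eqref{raising}.

\subsection{Unitarity}
Put $\varepsilon_A=-1$ for $A\le p$ and $\varepsilon_A=1$ otherwise.
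Since $(\psi^i_A)^\dagger=\varepsilon_A\chi^i_A$, we have
$(E^A_B)^\dagger=\varepsilon_A\varepsilon_BE^B_A$. Thus every
$\fg$-submodule of $\cF$ is unitarizable for this anti-involution.

\begin{lem}\label{irreducible}
If $M_\la\ne0$, then $S_\la\ne0$. If $\dim S_\la=1$, then $M_\la$ is
irreducible.
\end{lem}

\begin{proof}
Give $u^i_a$ height $a$ and $w^i_b$ height $b$, and extend
additively to monomials. The height is constant on each weight
space, and every operator \eqref{raising} lowers it. A non-zero
submodule $U\subset M_\la$ is a sum of weight spaces, and a weight
vector of least height in $U$ lies in $S_\la$. This proves the first
claim.

The weight spaces are finite dimensional and orthogonal, so
$M_\la=U\oplus(U^\perp\cap M_\la)$. The second summand is a
submodule by unitarity. If it were non-zero, it would also meet
$S_\la$ non-trivially, and we would have $\dim S_\la\ge2$.
\end{proof}

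\subsection{Joint highest weight vectors}
To a generalized partition $\la$ of length $d$ attach the partitions
\[
\mu=(\langle\la_1\rangle,\dots,\langle\la_d\rangle),\qquad
\nu=(\langle-\la_d\rangle,\dots,\langle-\la_1\rangle),
\]
so that $\la=\mu+\nu^*$. Strip $\mu$ with the letters $u_a$, that
is, remove $m$ rows and then $n$ columns. Strip $\nu$ with the
letters $w_b$, that is, remove $q$ columns and then $p$ rows. The
numbers of boxes removed are
\begin{equation}\label{degrees}
\begin{array}{c|cccc}
\text{letter}&x_k&\eta_k&\zeta_{q+1-k}&y_{p+1-k}\\ \hline
\text{boxes}&\mu_k&\langle\mu'_k-m\rangle&\nu'_k&
\langle\nu_k-q\rangle
\end{array}
\end{equation}
All boxes of both diagrams are removed exactly when
$\mu_{m+1}\le n$ and $\nu_{p+1}\le q$, or equivalently when
\[
\la_{m+1}\le n\qquad\text{and}\qquad\la_{d-p}\ge-q .
\]
The first condition is void if $m\ge d$, and the second if
$p\ge d$. We call such $\la$ \emph{admissible}. By \eqref{cartan}, a
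polynomial with the degrees \eqref{degrees} has $\fg$-weight
\begin{align*}
\La(\la)=\big(&-d-\langle\nu_p-q\rangle,\dots,
-d-\langle\nu_1-q\rangle,\ d-\nu'_q,\dots,d-\nu'_1;\\
&\ \mu_1,\dots,\mu_m,\
\langle\mu'_1-m\rangle,\dots,\langle\mu'_n-m\rangle\big).
\end{align*}

\begin{prop}\label{unique}
We have $\dim S_\la\le1$. If $S_\la\ne0$, then $\la$ is admissible
and $S_\la$ has $\fg$-weight $\La(\la)$.
\end{prop}

\begin{proof}
Let $v\in S_\la$. Take $\alpha^i_a=\pa/\pa u^i_a$ and
$\beta^i_b=\pa/\pa w^i_b$ in Lemma \ref{squares}. Then
$X_{ij}=P_{ij}$ and $Y_{ij}=Q_{ij}$, and the hypotheses hold because
$v$ is killed by the third family in \eqref{raising} and by the
$e_{ij}$ with $i<j$. We conclude that $P_{ij}v=Q_{ji}v=0$ for $i<j$,
and that no monomial of $v$ contains both a $u$ and a $w$ of the
same colour. In colour $i$ the $u$-degree minus the $w$-degree of a
monomial is $\la_i$, so these degrees are $\langle\la_i\rangle$ and
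$\langle-\la_i\rangle$.

These degree conditions, the equations $P_{ij}v=Q_{ji}v=0$, and the
first two families in \eqref{raising} each concern only one factor
of $\cF=\C[\bu]\otimes\C[\bw]$. Reversing the colours of $\bw$ by
$\check w^i_b=w^{d+1-i}_b$, we obtain
\[
S_\la\subset H_\mu(\bu)\otimes H_\nu(\check\bw).
\]
Now apply Proposition \ref{strip} to both factors.
\end{proof}

Let $\la$ be admissible, and label each box of $\mu$ and $\nu$ by
the letter that removes it. Thus column $j$ of $\mu$, read
downwards, is an initial segment of
$x_1,\dots,x_m,\eta_j,\eta_j,\dots$. Column $j$ of $\nu$ is filled
with $\zeta_{q+1-j}$ if $j\le q$, and is an initial segment of
$y_p,\dots,y_1$ if $j>q$. To a column with labels $c_1,\dots,c_r$
attach the determinant
\[
\sum_{\sigma}\sgn(\sigma)\,c_1^{\sigma(1)}\cdots c_r^{\sigma(r)}
\qquad\text{or}\qquad
\sum_{\sigma}\sgn(\sigma)\,
c_1^{d+1-\sigma(1)}\cdots c_r^{d+1-\sigma(r)},
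\]
according as it belongs to $\mu$ or to $\nu$. Here $\sigma$ runs
over the permutations of $1,\dots,r$, and the superscripts are
colours. Let $\Box_\la$ be the product of these determinants, in any
fixed order. In the notation of \cite{CLZ} the factors are
$\Delta_r$, $\Delta_{j,r}$, $r!\,\Delta^*_{q+1-j,r}$ and
$\Delta^*_r$, so $\Box_\la$ is the vector of the same name there, up
to a non-zero scalar.

\begin{lem}\label{exists}
If $\la$ is admissible, then $\Box_\la$ is a non-zero element of
$M_\la$ of $\fg$-weight $\La(\la)$.
\end{lem}

\begin{proof}
By construction $\Box_\la$ has the degrees \eqref{degrees} and the
$gl_d$-weight $\mu+\nu^*=\la$. For $i<j$, the operator $e_{ij}$ is
the even derivation with $u^j_a\mapsto u^i_a$ and
$w^i_b\mapsto-w^j_b$ that kills the other variables. Applied to one
of the determinants, it either finds no variable to change or
produces an alternating sum with a repeated colour. In both cases
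the result is zero. Hence $\Box_\la\in M_\la$.

Substitute $x^i_k=\delta_{ik}$ and
$y^{d+1-i}_{p+1-k}=\delta_{ik}$. A determinant without odd letters
becomes $1$. The others become
$(r-m)!\,\eta^{m+1}_j\cdots\eta^r_j$ or
$r!\,\zeta^d_{q+1-j}\cdots\zeta^{d+1-r}_{q+1-j}$. Different columns
use different odd letters, so the product is non-zero.
\end{proof}

\begin{thm}\label{duality}
As a $gl_d\times gl_{m+p|n+q}$-module,
\[
\cF\cong\bigoplus_\la V^\la_d\otimes W^{\La(\la)}_{m+p|n+q},
\]
where $\la$ runs over the generalized partitions of length $d$ with
$\la_{m+1}\le n$ and $\la_{d-p}\ge-q$. The joint highest weight
vectors of the summand indexed by $\la$ form the line $\C\Box_\la$.
The modules $W^{\La(\la)}_{m+p|n+q}$ are unitarizable and pairwise
non-isomorphic.
\end{thm}

\begin{proof}
If $\la$ is not admissible, then $S_\la=0$ by Proposition
\ref{unique}, so $M_\la=0$ by Lemma \ref{irreducible}. If $\la$ is
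admissible, then $M_\la\neq0$ by Lemma \ref{exists}. The same two
results then show that $S_\la$ is a line of weight $\La(\la)$ and
that $M_\la$ is irreducible. Thus
$M_\la\cong W^{\La(\la)}_{m+p|n+q}$, and \eqref{isotypic} is the
stated decomposition. The highest weight space of $M_\la$ is one
dimensional and contains $\Box_\la$, so $S_\la=\C\Box_\la$.

Unitarizability was noted above. Finally, $\La(\la)$ determines the
numbers \eqref{degrees}. Putting back the rows and columns in
reverse order recovers $\mu$ and $\nu$, and hence $\la$.
\end{proof}

\section{Character formula for the unitarizable modules}
\label{characters}

In this section $\mu$ and $\nu$ denote arbitrary partitions.

\subsection{Hook Schur functions}
Let $\bx$, $\bfeta$ and $\bz$ be sets of $m$, $n$ and $d$ commuting
indeterminates. The hook Schur function of Berele and Regev
\cite{BR} is
\[
HS_\mu(\bx;\bfeta)=\sum_{\alpha\subset\mu}
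s_\alpha(\bx)\,s_{\mu'/\alpha'}(\bfeta).
\]
We use the following classical facts \cite[I.4--I.5]{M}. The Cauchy
identities are
\[
\prod_{i,k}\frac1{1-x_iz_k}=\sum_\alpha s_\alpha(\bx)s_\alpha(\bz),
\qquad
\prod_{j,k}(1+\eta_jz_k)=\sum_\beta s_{\beta'}(\bfeta)s_\beta(\bz).
\]
If $s_\alpha s_\beta=\sum_\mu c^\mu_{\alpha\beta}s_\mu$, then
$s_{\mu'/\alpha'}=\sum_\beta c^\mu_{\alpha\beta}s_{\beta'}$. Lastly,
a skew Schur function in $r$ variables vanishes if its diagram has a
column of length greater than $r$.

By the last fact, a non-zero term of $HS_\mu$ has $\alpha_{m+1}=0$
and $\mu_{m+1}-\alpha_{m+1}\le n$. Multiplying the two Cauchy
identities therefore gives
\begin{equation}\label{cauchy}
\prod_{k=1}^d\frac{\prod_j(1+\eta_jz_k)}{\prod_i(1-x_iz_k)}
=\sum_\mu HS_\mu(\bx;\bfeta)\,s_\mu(\bz),
\end{equation}
where $\mu$ runs over the partitions of length $d$ with
$\mu_{m+1}\le n$.

\subsection{The character formula}
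Let $\bar y_1,\dots,\bar y_p$, $\bar\zeta_1,\dots,\bar\zeta_q$,
$\bar x_1,\dots,\bar x_m$, $\bar\eta_1,\dots,\bar\eta_n$ be the
formal exponentials of the weights dual to the $E^A_A$, in this
order. Let $\bar z_1,\dots,\bar z_d$ be those for the $e_{kk}$. For
partitions $\mu,\nu$ of length $d$, let $C^\la_{\mu\nu^*}$ be the
Littlewood--Richardson coefficient, that is, the multiplicity of
$V^\la_d$ in $V^\mu_d\otimes V^{\nu^*}_d$.

\begin{thm}\label{character}
Let $\la$ be a generalized partition of length $d$ with
$\la_{m+1}\le n$ and $\la_{d-p}\ge-q$. Then
\[
\ch W^{\La(\la)}_{m+p|n+q}
=\frac{(\bar\zeta_1\cdots\bar\zeta_q)^d}{(\bar y_1\cdots\bar y_p)^d}
\sum_{\mu,\nu}C^\la_{\mu\nu^*}\,HS_\mu(\bar\bx;\bar\bfeta)\,
HS_\nu(\bar\by^{-1};\bar\bfzeta^{-1}),
\]
where $\mu$ and $\nu$ run over the partitions of length $d$ with
$\mu_{m+1}\le n$ and $\nu_{p+1}\le q$.
\end{thm}

\begin{proof}
Let $\kappa$ be the factor in front of the sum. Counting monomials
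by means of \eqref{cartan}, and then applying \eqref{cauchy} twice,
we find
\begin{align*}
\ch\cF&=\kappa\prod_{k=1}^d
\frac{\prod_j(1+\bar\eta_j\bar z_k)}{\prod_i(1-\bar x_i\bar z_k)}
\cdot\frac{\prod_s(1+\bar\zeta_s^{-1}\bar z_k^{-1})}
{\prod_r(1-\bar y_r^{-1}\bar z_k^{-1})}\\
&=\kappa\sum_{\mu,\nu}HS_\mu(\bar\bx;\bar\bfeta)\,
HS_\nu(\bar\by^{-1};\bar\bfzeta^{-1})\,
s_\mu(\bar\bz)\,s_\nu(\bar\bz^{-1}).
\end{align*}
Here $s_\mu(\bar\bz)s_\nu(\bar\bz^{-1})
=\ch(V^\mu_d\otimes V^{\nu^*}_d)
=\sum_\la C^\la_{\mu\nu^*}\ch V^\la_d$. On the other hand, Theorem
\ref{duality} gives
$\ch\cF=\sum_\la\ch V^\la_d\,\ch W^{\La(\la)}_{m+p|n+q}$. In both
expressions the coefficient of a given $\fg$-weight is a finite
linear combination of the characters $\ch V^\la_d$. These are
linearly independent, so we may equate their coefficients.
\end{proof}

\begin{rem}
Setting $p=q=0$ or $m=n=0$ in Theorem \ref{duality} recovers the
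dualities on $\C[\bu]$ and $\C[\bw]$ from which \cite{CLZ} starts.
Tensoring them and comparing the multiplicity spaces of $V^\la_d$
with Theorem \ref{duality} gives, as in that paper, the branching
rule to $gl_{p|q}\times gl_{m|n}$ \cite[Theorem 4.1]{CLZ}.
\end{rem}

\end{document}
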